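\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\scshape Polynomial mixing of short-cycle dimer dynamics\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov chain on dimer configurations (perfect matchings) of a hypercubic box which switches short alternating cycles. For every $d\ge3$ and every sufficiently large constant $k$, we prove that on $[n]^d\times[2]^k$ the chain switching cycles of length at most $\log n$ comes close to equilibrium in time polynomial in $n$, from all but a vanishing fraction of initial configurations. In particular, these moves connect almost all configurations. The proof uses neither monotonicity nor decay of correlations. It joins the two monomers of the Jerrum--Sinclair canonical paths by an unpredictable random string, and controls the resulting congestion by a second moment computation.
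\end{abstract}

\section{Introduction}

The simplest way to simulate the dimer model is to pick a short alternating cycle at random, switch it, and repeat. Two questions arise at once: which configurations can this chain reach, and how long does it take to equilibrate? On planar bipartite lattices both are answered through the height function, which gives connectivity~\cite{Thu} and polynomial mixing bounds~\cite{LRS,Wil,AT}.

In dimension three and higher this tool is lost. Hartarsky, Lichev and Toninelli~\cite{HLT} proved that on $[n]^d$, with cycles of bounded length, every configuration communicates with at least $e^{cn^{d-2}}$ others, out of a total of $e^{\Theta(n^d)}$. Their motivation was the ergodicity and the speed of convergence of the dynamics. On the latter we know of no bound in the literature, for moves of size $o(n)$, on any family of boxes with three long sides.

We prove a polynomial bound for the uniform nearest-neighbour dimer model on boxes with $d\ge3$ long sides and a large but fixed number of sides of length two. The moves have logarithmic length and the initial configuration is typical.

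\subsection{Model}
We use the terminology of~\cite{HLT}. A \emph{dimer configuration} on a graph $G$ is a perfect matching, and its edges are \emph{dimers}. \emph{Switching} an alternating cycle exchanges its dimers with its other edges. The graph $\cD_\ell(G)$ has the dimer configurations as vertices, two being adjacent when they differ by one alternating cycle of length at most $2\ell$.

Throughout, $G$ is the box $[n]^d\times[2]^k$ in $\mathbb Z^{d+k}$ with its nearest-neighbour edges. We think of $d$ and $k$ as fixed and of $n$ as large, so that $G$ is a piece of a $d$-dimensional lattice of bounded degree. Let $\Omega$ be the set of its dimer configurations, $Z=|\Omega|$, and $\mu$ the uniform measure on $\Omega$. The \emph{$\ell$-dynamics} crosses each edge of $\cD_\ell(G)$ at rate $1$. Its transition kernel $P_t$ is symmetric, so $\mu$ is reversible.

\subsection{Background}
Most work on local moves outside the plane concerns connectivity. In three dimensions, cycles of length $4$ preserve an invariant called the twist, and it is conjectured in~\cite{HLT} that cycles of lengths $4$ and $6$ connect all configurations of a box. Connectivity was proved after refining the lattice~\cite{FKMS} or adding extra layers, and we refer to~\cite{KS} for a survey. The unit hypercube is treated in~\cite{HLT}, and certain decorated graphs in~\cite{Bos}. The speed of convergence in three dimensions is among the open problems of Chandgotia, Sheffield and Wolfram~\cite{CSW}.

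Polynomial sampling algorithms do exist. The chains of Jerrum and Sinclair~\cite{JS} and of Jerrum, Sinclair and Vigoda~\cite{JSV} create two uncovered vertices, or \emph{monomers}, and let them wander (see~\cite{KRS} for lattices). The monomers may separate by a macroscopic distance, and the cycle that has been switched when they meet again is then macroscopic too. Chains that switch only short cycles are known to mix rapidly on some classes of graphs very different from boxes, such as monotone graphs~\cite{DJM} and graphs of linear minimum degree~\cite{KL}.

\subsection{Results}
In both theorems, $d\ge3$, $k\ge k_0(d)$, $n\ge n_0(d,k)$ and $\ell\ge(\log n)/k$. We begin with connectivity.

\begin{theorem}[Giant component]\label{th:giant}
All but a fraction $n^{-k/2}$ of the pairs of dimer configurations are at distance at most $2^kdn^{d+1}\log n$ in $\cD_\ell(G)$. In particular, one component contains at least $(1-n^{-k/2})Z$ configurations.
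\end{theorem}

The exponent $d+1$ is that of the diameter lower bound proved in~\cite{HLT} for $[n]^d$. The next theorem is our main result.

\begin{theorem}[Polynomial mixing]\label{th:mixing}
There is $C=C(d)$ such that the $\ell$-dynamics satisfies, for all $t\ge n^C$,
\[\frac1Z\sum_{D\in\Omega}\|P_t(D,\cdot)-\mu\|_{\rm TV}\le\frac1{n^2}.\]
\end{theorem}

Thus, for all but $Z/n$ initial configurations, the distance to equilibrium at time $n^C$ is at most $1/n$. For $\ell=\lceil(\log n)/k\rceil$ the total jump rate is at most $n^{d+1}$, so the number of switchings is polynomial as well.

These statements fall short of a full solution in three respects. They need the $k$ short sides, the cycles are of logarithmic rather than bounded length, and a small set of initial configurations is excluded. In particular, they do not settle the conjecture of~\cite{HLT}.

Here is the idea. The canonical path of~\cite{JS} between two dimer configurations passes through matchings with two monomers. We close each of them by switching an augmenting path, and when a monomer moves we deform the old augmenting path into the new one through short cycles. The difficulty is congestion: if the augmenting path follows a prescribed line, exponentially many matchings may be closed to the same configuration. We therefore let it follow a random route. Two matchings closed to the same configuration along disjoint paths can be merged into a single matching with four monomers, and there are few of those. Hence the second moment of the congestion is large only through the places where two independent routes meet, and for $d\ge3$ these can be made rare.

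Routes with few intersections come from Benjamini, Pemantle and Peres~\cite{BPP}, and ours are built from independent contributions on all scales, following H\"aggstr\"om and Mossel~\cite{HM}. Averaging over such routes was used for synchronisation and for long-range order in~\cite{AMMSS,GS}. The entropy argument in the last step is in the spirit of~\cite{BDKY}.

\section{Obstacles are rare}

\subsection{Notation}
Constants $c,C>0$ depend only on $d$ and may change from line to line. We take $k$ large in terms of $d$, and $n$ large in terms of $d$ and $k$, so that factors depending only on $d$ and $k$ are absorbed into $n^C$. Set
\begin{gather*}
K_0=8d+30,\quad K=100K_0,\quad L=100K,\quad m=k^{K_0},\quad j=\lceil k^{0.55}\rceil,\quad J=\lceil k^{0.6}\rceil,\\
A=k^6,\qquad \Delta=\lfloor k^{-23}\log n\rfloor,\qquad \ell_0=k^{21}\Delta.
\end{gather*}
Since $\ell_0\le k^{-2}\log n$, there are at most $n^{d+1}$ paths of length at most $\ell_0$ in $G$.

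Elements of $\Lambda=[n]^d$ are \emph{sites}, and the hypercube $F_u=\{u\}\times[2]^k$ is the \emph{fibre} over $u$. An edge within a fibre is \emph{inner} and has a direction in $[k]$. Other edges are \emph{outer}. We write $|\cdot-\cdot|$ for graph distance. The distance from a vertex to a site is measured in $\Lambda$.

Colour the vertices black and white by parity. For $x$ black and $y$ white, let $\Omega_{x,y}$ be the set of matchings covering all vertices except the monomers $x$ and $y$. Given $\eta\in\Omega_{x,y}$, write $\eta(v)$ for the partner of $v$. Orient the dimers from white to black and all other edges from black to white. Unless stated otherwise, \emph{paths} are simple and directed. A \emph{step} is a path of length two starting at a black vertex. A path $P$ from $x$ to $y$ is \emph{augmenting}, and then $\eta\sd P\in\Omega$.

For a set $X$ of vertices of one colour in a fibre, let $N(X)$ be its neighbourhood in that fibre. We use two expansion properties:
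\begin{align}
|N(X)|&\ge ck|X|&&\text{if $X$ lies in a ball of radius $K$},\label{eq:small}\\
|N(X)|&\ge(1+c/\sqrt k)|X|&&\text{if }|X|\le\tfrac34\,2^{k-1}.\label{eq:harper}
\end{align}
For \eqref{eq:small}, each vertex of $X$ has at least $k-K$ neighbours further from the centre, and each of these is counted at most $K+1$ times. Inequality \eqref{eq:harper} follows from Harper's vertex isoperimetric inequality~\cite{Har} upon forgetting the last coordinate, as in~\cite[Section 4.1]{HLT}.

\subsection{A chessboard estimate}
A \emph{requirement} at a white vertex $w$ is a statement of one of two types:
\begin{itemize}
\item $w$ is matched to a specified neighbour (weight $e/k$);
\item $w$ is matched by an inner edge whose direction avoids a specified set of $\lceil j/2\rceil$ directions (weight $e^{-j/(5k)}$).
\end{itemize}
A \emph{certificate} is a set of requirements at distinct white vertices. Its weight is the product of their weights. The next lemma applies reflection positivity~\cite{FILS,HL} in the short directions only, which is why it holds in a box.

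\begin{lemma}\label{lem:chess}
For any set $H$ of vertices and any certificate, the number of matchings which leave exactly $H$ uncovered and fulfil the certificate is at most $Z$ times its weight. In particular, $|\Omega_{x,y}|\le Z$.
\end{lemma}
\begin{proof}
Give each vertex a label: \emph{hole}, \emph{free}, or a set of directions. For a labelling $\lambda$, let $W(\lambda)$ count the matchings which leave exactly the holes uncovered and match each vertex labelled by a set along an inner edge with direction in that set.

Fix an inner direction and cut $G$ into the two corresponding halves. Summing over the set $E$ of dimers between the halves gives $W(\lambda)=\sum_EW_1(E)W_2(E)$, where $W_i(E)$ depends only on the labels in half $i$. Moreover, $\sum_EW_i(E)^2$ is the value of $W$ for the labelling obtained by reflecting half $i$ onto the other. Applying the Cauchy--Schwarz inequality in each inner direction, we get
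\[W(\lambda)\le\prod_{z\in[2]^k}W(\lambda^z)^{2^{-k}},\]
where $\lambda^z$ gives the label of $(u,z)$ to the whole fibre $F_u$.

Let $Z_q$ be the number of perfect matchings of a fibre using $q$ given directions. Then $W(\lambda^z)$ is the number of perfect matchings of the union of the free fibres, times one factor $Z_q$ for each fibre labelled by a set of size $q$. The same number times one factor $Z_k$ for each non-free fibre is at most $Z$. Hence $W(\lambda)/Z$ is at most a product over vertices, with a factor $Z_k^{-2^{-k}}$ for each hole and $(Z_q/Z_k)^{2^{-k}}$ for each set of size $q$.

A $q$-regular bipartite graph with $N$ vertices on each side has at least $(q/e)^N$ and at most $(q!)^{N/q}$ perfect matchings, by the van der Waerden bound~\cite{Ego,Fal} and Bregman's bound~\cite{Bre}. So a hole contributes at most $\sqrt{e/k}\le1$. A set of size $q=k-\lceil j/2\rceil$ contributes at most $\sqrt{q/k}\,(eq)^{1/(2q)}\le e^{-j/(5k)}$. It remains to replace each specified dimer by two holes.
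\end{proof}

\subsection{Good sites}
Fix $\eta\in\Omega_{x,y}$. A \emph{cluster} with centre $o\in F_u$ is a set of at least $m$ black vertices of $F_u$ within distance $K$ of $o$. The site $u$ is \emph{good} if the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Let $X\subseteq F_u$ be a cluster with centre $o$, and $U$ a set of $j$ directions. Consider the steps from $X$ whose two edges are inner, have directions in $U$, and increase the distance from $o$. They have at least $k^{1/20}|X|$ distinct endpoints.
\item\label{G2} Let $X\subseteq F_u$ be a cluster and $u+\be$ a site adjacent to $u$. For at least $|X|$ vertices $w\in N(X)$, both $w$ and $\eta(w)+\be$ are covered by inner dimers.
\item\label{G3} At most $2^kk^{-3/4}$ vertices of $F_u$ are covered by outer dimers.
\end{enumerate}
The first two conditions are waived if a monomer is within distance $1$ of $u$. A site is \emph{clean} if all sites within distance $k^3$ of it are good. An \emph{$r$-obstacle at $u$} is a connected set of at most $kr$ sites which contains $u$ and at least $r$ unclean sites.

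\begin{lemma}\label{lem:obstacle}
For every site $u$ and integer $r\ge1$ there is a family $\cF_{u,r}$ of certificates, of total weight at most $e^{-k^{30}r}$, such that any $\eta$ with an $r$-obstacle at $u$ fulfils one of them. Each has at most $C2^kr$ requirements, all within distance $Ar$ of $u$.
\end{lemma}
\begin{proof}
We first cover the event that $u$ is not good by certificates of total weight at most $e^{-m}$, with requirements within distance $1$ of $u$.

Suppose that \ref{G1} fails, and let $s=|X|\ge m$. Let $Y$ be the set of vertices obtained from a vertex of $X$ by moving away from $o$ in a direction of $U$. As for \eqref{eq:small}, $|Y|\ge cjs$. At each $w\in Y$, at least $\lceil j/2\rceil$ directions of $U$ lead away from $o$. With fewer than $k^{1/20}s$ exceptions, the dimer at $w$ is outer or avoids these directions. Given $o,U,X$ and the exceptions, the corresponding certificates have total weight at most
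\[\big(2de/k+e^{-j/(5k)}\big)^{|Y|/2}\le\exp(-ck^{0.1}s).\]
There are at most $4^k\exp(Csk^{1/20}\log k)$ choices of these data. The sum over $s\ge m$ is at most $e^{-m}/3$.

If \ref{G2} fails, then by \eqref{eq:small} at least half of the vertices $w\in N(X)$ are blocked in one of two ways. Either $w$ has an outer dimer, which has total weight at most $2de/k$. Or $w$ has an inner dimer and $\eta(w)+\be$ an outer one, which has total weight at most $k\cdot(e/k)\cdot2de/k$. Given $X$ and $\be$, the total weight is at most $2^{|N(X)|}(C/k)^{|N(X)|/2}\le e^{-ck|X|}$, and the sum over $X$ and $\be$ is at most $e^{-m}/3$.

If \ref{G3} fails, specify $s=\lceil2^kk^{-3/4}\rceil$ outer dimers. The total weight is at most $\binom{2^k}s(2de/k)^s\le(Ck^{-1/4})^s\le e^{-m}/3$.

Now consider an $r$-obstacle at $u$. Its $k^3$-neighbourhood has at most $k^{4d+1}r$ sites. A greedy choice finds in it $\lceil r/k^{4d}\rceil$ sites which are not good and are at mutual distance at least $3$. The union of their certificates is a certificate. Summing over the obstacle and the chosen sites gives total weight at most $e^{Ckr}\,2^{k^{4d+1}r}\,e^{-mr/k^{4d}}\le e^{-k^{30}r}$.
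\end{proof}

\section{Connecting nearby vertices}

Fix $\eta\in\Omega_{x,y}$. A search for a path may run into a monomer, so we define a \emph{link} from $v$ to $v'$ to be a path from $v$ or $x$ to $v'$ or $y$. The union of a link from $v$ to $v'$ and a link from $v'$ to $v''$ contains a link from $v$ to $v''$. A link shorter than each of $|v-y|$, $|x-v'|$ and $|x-y|$ is a path from $v$ to $v'$.

\begin{lemma}\label{lem:adjacent}
If $u,u'$ are clean and $\|u-u'\|_\infty\le1$, then there is a link of length at most $k^4$ from any $v\in F_u$ to any $v'\in F_{u'}$.
\end{lemma}
\begin{proof}
We may assume that no path of length at most $k^4$ leads from $v$ to $y$ or from $x$ to $v'$. Let $X_t$ be the set of black vertices reachable from $v$ by a path of length at most $2t+1$. For $t\le 3k^3$, the set $X_{t+1}$ contains the partner of every neighbour of $X_t$. Call a fibre \emph{full} at time $t$ if $X_t$ contains at least $3/4$ of its black vertices.

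Until some fibre is full, \eqref{eq:harper} gives $(1+c/\sqrt k)^t\le|X_t|\le2^k(4t+3)^d$. So some fibre is full by time $k^2$, and it lies within distance $2k^2+1$ of $u$.

By \ref{G3}, one unit of time after a fibre is full, $X_t$ has density at least $1/2$ in every adjacent fibre over a good site. In such a fibre, \eqref{eq:harper} and \ref{G3} increase a density in $[1/2,3/4]$ by at least $c/\sqrt k-2k^{-3/4}$ per unit of time. Thus fullness spreads to an adjacent good site in time at most $k$. Since $u$ is clean, $F_{u'}$ is full by time $3k^3$.

Symmetrically, at least $3/4$ of the white vertices of $F_{u'}$ can reach $v'$ by a path of length at most $6k^3+1$. At least $k2^{k-2}$ edges of $F_{u'}$ join these two sets, so one of them is not a dimer. This yields a path from $v$ to $v'$.
\end{proof}

To get around unclean sites we follow the boundary of the region they form, as is usual for chemical distances~\cite{AP}. We use the following fact~\cite{Tim}: if $W\subseteq\Lambda$ is connected, then the sites adjacent to $W$ in any one component of $\Lambda\setminus W$ form a $*$-connected set, meaning that it is connected under $\ell^\infty$-adjacency.

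\begin{lemma}\label{lem:link}
Let $r\le\log n$ and $|u-u'|\le kr/2$. If there is no $r$-obstacle at $u$, then there is a link of length at most $Ar$ from any $v\in F_u$ to any $v'\in F_{u'}$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a geodesic from $u$ to $u'$. Let $W$ be the component containing $\Gamma$ of the union of $\Gamma$ and the unclean sites. Then $|W|<|\Gamma|+r\le kr$, as otherwise $W$ contains an $r$-obstacle at $u$. One component of $\Lambda\setminus W$ contains all sites at $\ell^\infty$-distance more than $kr$ from $u$. Let $\partial$ be the set of its sites adjacent to $W$. These are clean, they form a $*$-connected set, and there are at most $2dkr$ of them.

We may assume that $v\ne y$. Let $b$ be $v$ or $\eta(v)$, whichever is black. Choose an outer unit vector $\be$ in which $\Lambda$ extends for at least $n/3$ from $b$, and such that $b+\be$ is not the partner of $b$. Iterate the step $b\to b+\be\to\eta(b+\be)$. Each iteration advances by at least one in direction $\be$, and the new black vertex is again not matched in direction $\be$. So within $Ckr$ iterations we hit $y$ or a fibre over $\partial$.

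Symmetrically, there is a link of length at most $Ckr$ from a fibre over $\partial$ to $v'$. Joining the two along $\partial$ by Lemma~\ref{lem:adjacent} gives a link of length at most $Ck^5r\le Ar$.
\end{proof}

\section{Giant component: proof of Theorem~\ref{th:giant}}

We now construct the augmenting paths. Theorem~\ref{th:giant} only needs them to depend continuously on the monomers. Their randomness will be exploited in Section~\ref{sec:mixing}.

\subsection{Random routes}
Let $a,b\in\Lambda$ and $T=|a-b|$. The geodesic from $a$ to $b$ which corrects the coordinates in increasing order consists of $d$ straight legs, possibly empty. For each leg and each of the $d-1$ coordinates transversal to it, take independent uniform variables $(\zeta_{l,i})_{l,i\ge0}$ on $[-1,1]$. If the leg has length $h$, set, for $0\le t\le h$,
\[\beta(t)=\frac1{100d}\sum_{l,i\ge0}2^{-l/4}\zeta_{l,i}\min\{\tau_{l,i}(t),h-t\},\qquad\tau_{l,i}(t)=\max\big\{0,\min\{t-i2^l,(i+4)2^l-t\}\big\}.\]
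Add $\beta(t)$, rounded towards zero, to the corresponding coordinate of the $t$-th site of the leg, and reflect the result into $[n]$ if necessary. This defines the \emph{route} $u_0=a,u_1,\dots,u_T=b$. We put $u_t=b$ for $t>T$. The same variables $\zeta$ are used for all $a$ and $b$.

\begin{lemma}\label{lem:route}
Let $u,u'$ be independent routes from $a$ to $b$.
\begin{enumerate}[label=\rm(\roman*)]
\item Surely $|u_{t+1}-u_t|\le d$ and $|u_t-u'_{t'}|\ge|t-t'|/2$ for $t,t'\le T$.
\item Moving $b$ to an adjacent site changes each $u_t$ by at most $2d$.
\item There is $\varepsilon=\varepsilon(d)>0$ such that $\bbE\exp\big(\varepsilon\sum_{t\le T}e^{-|u_t-u'_t|}\big)\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $l$, at most four of the $\tau_{l,i}$ are non-zero at any point. Hence $\beta$ is $1/(3d)$-Lipschitz in $t$ and in $h$, and it vanishes at both ends of the leg. This bounds the increments. It also shows that the total deviation from the geodesic is at most a third of the time to either end of the leg, which gives the lower bound in (i) for times on different legs. On one leg, the longitudinal coordinate gives it.

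In (ii), one leg changes its length by one. Earlier legs are unaffected, and later legs are shifted by one in space and in time.

For (iii), the legs are independent, so consider one of length $h$ and condition on $u'$. Let $0\le s<t\le h$ and $\sigma=\min\{t-s,h-t\}$. If $\sigma\ge2$, choose $l$ and $i$ with $2^{l+1}\le\sigma<2^{l+2}$ and $2^l\le t-i2^l<2^{l+1}$. The variable $\zeta_{l,i}$ does not affect $\beta$ on $[0,s]$, and its coefficient in $\beta(t)$ is at least $c\sigma^{3/4}$. There are at least two independent transversal coordinates. So, given the route up to time $s$, the site $u_t$ takes any one value with probability at most $C(1+\sigma)^{-3/2}$. Writing $Y_t=e^{-|u_t-u_t'|}$, we obtain
\[\sum_{t>s}\bbE[Y_t\mid u_0,\dots,u_s]\le C.\]
Bound $\exp(\varepsilon\sum_{t\ge1} Y_t)$ by $\prod_{t\ge1}(1+2\varepsilon Y_t)$, expand the product, and condition successively. The expectation is at most $\sum_{q\ge0}(2\varepsilon C)^q$.
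\end{proof}

Next we prescribe a position in each fibre. Fix $L$ disjoint groups of $\lfloor k/L\rfloor$ inner directions, indexed by the residues modulo $L$. Independently of everything else, let $I_t$ be a uniformly random set of $J$ directions from the group of index $t$. Fix $z_0\in[2]^k$, and obtain $z_{t+1}$ from $z_t$ by flipping the coordinates in $I_t$.

Let $x$ be black, $y_0,y$ white with $|y_0-y|\le2$, and $0\le s\le dn$. Let $T$ be the distance between the sites of $x$ and $y$. The \emph{plan} with parameters $(x,y_0,y,s)$ is the sequence $p_t=(u_t,z_t)$, $0\le t\le T$, where $u_t$ follows the route from the site of $x$ to that of $y_0$ for $t\le s$, and the route to the site of $y$ for $t>s$. It is \emph{plain} if $y_0=y$. By Lemma~\ref{lem:route}, any two outcomes of a plan, equal or not, satisfy
\begin{equation}\label{eq:plan}
|u_{t+1}-u_t|\le5d,\qquad|u_t-u'_{t'}|\le\lambda\ \Longrightarrow\ |t-t'|\le3\lambda\quad\text{for all }\lambda\ge16d.
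\end{equation}

\subsection{Trails}
Fix an outcome of a plan and $\eta\in\Omega_{x,y}$. A \emph{$t$-checkpoint} is a black vertex of $F_{u_t}$ within distance $j$ of $p_t$. Let $q_t$ be one of them, chosen as a function of $p_t$.

A \emph{direct path at time $t$} goes from a $t$-checkpoint to a $(t+1)$-checkpoint. It consists of at most $K$ arbitrary edges, ending in $F_{u_{t+1}}$, followed by edges each of which decreases the distance to $p_{t+1}$. It has at most $J+2j$ edges, and it lies in
\[R_t=\{(u,z):|u-u_t|\le K\text{ and $z$ differs from $z_t$ in at most $2j$ coordinates outside }I_t\}.\]

\begin{lemma}\label{lem:direct}
If $u_t$ is clean and no monomer is within distance $2K$ of it, then every $t$-checkpoint $v$ is the start of a direct path.
\end{lemma}
\begin{proof}
By \eqref{eq:small}, at least $ck^{K_0+1}$ black vertices can be reached from $v$ in at most $K_0+1$ steps. Some fibre contains $m$ of them. We move this cluster to $F_{u_{t+1}}$ one site at a time, using \ref{G2}. Each move takes at most four edges and does not decrease its size. We obtain a set $X\subseteq F_{u_{t+1}}$ of $m$ black vertices, each reachable from $v$ within $K/2$ edges. They lie within distance $K/2$ of the vertex $o\in F_{u_{t+1}}$ having the same fibre coordinates as $v$, and $|o-p_{t+1}|\ge J-j>j$.

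Let $U$ consist of $j$ directions in which $o$ differs from $p_{t+1}$. Every edge of a step counted in \ref{G1} then decreases the distance to $p_{t+1}$. Applying \ref{G1} $20K_0$ times produces at least $m^2$ descendants of $X$. So some $o'\in X$ has $m$ descendants. These lie within distance $40K_0\le K/2$ of $o'$, and we may repeat the argument with centre $o'$, as long as $|o'-p_{t+1}|>j$.

The successive centres $o',o'',\dots$ are joined by edges approaching $p_{t+1}$, so the process ends at a $(t+1)$-checkpoint. Precede these edges by a path from $v$ to $o'$, stopped when it first meets them.
\end{proof}

Fix an ordering of all vertex sequences. The \emph{segment} starting at time $t$ from a $t$-checkpoint $v$ is defined as follows.
\begin{itemize}
\item If a direct path starts at $v$, the segment is the first such path. Its \emph{span} is $1$ and its \emph{territory} is $R_t$.
\item Otherwise, let $r\ge1$ be minimal such that a path of length at most $Ar$ leads from $v$ to $q_{t+r}$. The segment is the first such path, and is called a \emph{detour}. Its span is $r$, and its territory is the union of the fibres within distance $Ar$ of $u_t$.
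\end{itemize}
A segment of span $r$ ends at a $(t+r)$-checkpoint, has at most $Ar$ edges, and lies in its territory. It is determined by $v$, the targets $p_t,\dots,p_{t+r}$, and the dimers within its territory.

Put $t_0=k^7\Delta$. A \emph{trail} is a concatenation of consecutive segments of span at most $\Delta$, between times $t_0$ and $T-t_0/2$. By \eqref{eq:plan}, the sites $u_t$ at these times are at distance more than $2A\Delta$ from both monomers. Lemmas~\ref{lem:link} and~\ref{lem:direct} therefore show that, in a trail,
\begin{equation}\label{eq:witness}
\text{a detour of span $r$ at time $t$ forces an $\lceil r/2\rceil$-obstacle at $u_t$.}
\end{equation}
Indeed, if $r=1$ then $u_t$ is unclean, and if $r\ge2$ we use the minimality of $r$.

A concatenation of paths may intersect itself. To \emph{erase its loops}, start at its first vertex and, from each black vertex reached, take the last step that the concatenation makes from that vertex (or the final edge to $y$). We say that a path \emph{follows} a trail if each of its steps is the last step made by the trail from the same vertex. Its steps then come in chronological order. Those inherited from a given segment form a subpath of that segment, possibly empty, which we call its \emph{piece}.

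An augmenting path is \emph{admissible} for the plan if it can be cut at black vertices into five possibly trivial parts $B_0,Q_1,B_1,Q_2,B_2$ such that the \emph{bridges} $B_0,B_1,B_2$ have length at most $\ell_0$, and $Q_1,Q_2$ follow trails of $\eta$ occupying disjoint time intervals.

\subsection{Moving a monomer}
Call $\eta\in\Omega_{x,y}$ \emph{typical} if it has no $r$-obstacle with $r\ge\Delta$. By Lemmas~\ref{lem:chess} and~\ref{lem:obstacle},
\begin{equation}\label{eq:atypical}
|\{\eta\in\Omega_{x,y}\text{ not typical}\}|\le Zn^d\sum_{r\ge\Delta}e^{-k^{30}r}\le n^{-k}Z.
\end{equation}
For typical $\eta$ we define an admissible path $P(\eta)$ for the plain plan, and set $\Phi(\eta)=\eta\sd P(\eta)\in\Omega$.

If $T<k^{14}\Delta$, let $P(\eta)$ be the first shortest augmenting path. Its length is at most $k^{20}\Delta$ by Lemma~\ref{lem:link}.

Otherwise, take the first shortest path from $x$ to $q_{t_0}$. Continue with segments until the time is at least $T-t_0$, finish with the first shortest path to $y$, and erase loops. By Lemma~\ref{lem:link}, the segments exist and have span at most $\Delta$. By the same lemma with $r=t_0$, the initial and final paths exist and have length at most $k^{13}\Delta$, since a link this short cannot go from $x$ to $y$.

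Two dimer configurations are \emph{close} if their symmetric difference is contained in the union of three undirected paths of length at most $\ell_0$. They then differ by at most $\ell_0$ alternating cycles, each of length at most $3\ell_0\le2\ell$.

\begin{lemma}\label{lem:move}
Let $\eta_0\in\Omega_{x,y_0}$ and $\eta\in\Omega_{x,y}$ be typical and differ by a path of two edges. Then $\Phi(\eta_0)$ and $\Phi(\eta)$ are joined by a sequence of at most $dn$ configurations in which consecutive terms are close. The intermediate terms have the form $\eta\sd P^s$ for distinct $s$, where $P^s$ is admissible for the plan $(x,y_0,y,s)$.
\end{lemma}
\begin{proof}
If $T<10k^{14}\Delta$, both $P(\eta_0)$ and $P(\eta)$ have length at most $\ell_0$, so $\Phi(\eta_0)$ and $\Phi(\eta)$ are close.

Otherwise, let $2k^{14}\Delta\le s\le T-2k^{14}\Delta$. Let $P^-$ be the part of $P(\eta_0)$ inherited from the initial path and from the segments ending by time $s$. Let $P^+$ be the part of $P(\eta)$ inherited from the segments starting after time $s$ and from the final path. The former segments have territories far from $y$, so they are also segments of $\eta$. Thus both $P^-$ and $P^+$ are paths of $\eta$ which, apart from a bridge, follow trails for the plan $(x,y_0,y,s)$.

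By \eqref{eq:plan}, the initial path does not meet segments ending after time $s$, and the final path does not meet segments ending by time $s$. Hence the last vertex of $P^-$ lies both on a segment ending by time $s$ and on a segment ending later. It is therefore within distance $CA\Delta$ of $u_s$, and so is the first vertex of $P^+$ for the same reason. Lemma~\ref{lem:link} with $r=k^6\Delta$ joins them by a path of length at most $k^{12}\Delta$. Erasing loops from the concatenation gives an admissible path $P^s$.

By \eqref{eq:plan} again, the erasure does not affect the part of $P(\eta_0)$ before time $s-k^{13}\Delta$, or the part of $P(\eta)$ after time $s+k^{13}\Delta$. Between these parts, $P^s$ has at most $CAk^{13}\Delta$ edges. So $P^s$ and $P^{s+1}$ agree outside subpaths of length at most $\ell_0$. The same holds for $P^s$ and $P(\eta)$ when $s$ is minimal, and for $P^s$ and $P(\eta_0)$ when $s$ is maximal. In the last case, the third path in the definition of closeness is $\eta_0\sd\eta$.
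\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:giant}]
We recall the canonical path of~\cite{JS} from $D$ to $D'$. Process the cycles of $D\sd D'$ in the order of their smallest black vertices $x$. Remove the dimer at $x$. Then move the white monomer around the cycle, each time adding an edge of $D'$ and removing the next edge of $D$, until a last edge of $D'$ joins it to $x$. The path visits at most $2^kn^d$ matchings with two monomers.

A given $\eta\in\Omega_{x,y}$ is visited by at most $(2d+k)^2Z$ canonical paths. Indeed, deleting the edges of $D$ at $x$ and $y$ from the multiset $D+D'-\eta$ leaves a matching whose uncovered vertices are determined by these edges. There are at most $Z$ such matchings by Lemma~\ref{lem:chess}. Together with $\eta$ and the deleted edges, this matching determines $D+D'$ and then $(D,D')$.

By \eqref{eq:atypical}, at most $n^{-k/2}Z^2$ canonical paths visit a matching that is not typical. For any other pair, apply $\Phi$ along the canonical path and interpolate by Lemma~\ref{lem:move}. At the beginning and end of each cycle the monomers are adjacent, and $\Phi$ just adds the edge between them. We obtain a sequence
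\begin{equation}\label{eq:sequence}
D=M_0,M_1,\dots,M_N=D',\qquad N\le2^kdn^{d+1},
\end{equation}
in which consecutive terms are close, hence at distance at most $\log n$ in $\cD_\ell(G)$. Finally, the fraction of connected pairs is at most the fraction of configurations in the largest component.
\end{proof}

\section{Polynomial mixing: proof of Theorem~\ref{th:mixing}}\label{sec:mixing}

\subsection{The second moment of the congestion}
Fix parameters $(x,y_0,y,s)$. For $M\in\Omega$, define
\[\rho(M)=\bbE\,\big|\{(\eta,P):\eta\in\Omega_{x,y},\ P\text{ admissible for the plan},\ \eta\sd P=M\}\big|,\]
where the expectation is over the plan.

\begin{proposition}\label{prop:moment}
We have $\sum_{M\in\Omega}\rho(M)^2\le n^CZ$.
\end{proposition}

We encode two preimages of $M$ by a single matching $\xi$, obtained by undoing both augmenting paths wherever they do not interfere. These portions cost nothing, because segments are determined by the dimers around them. The rest must be described explicitly. A direct segment costs about $k^{0.3J}$, which is outweighed by the entropy of about $k^{0.4J}$ in the choice of $I_t$. A detour is paid for by its obstacle.

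\begin{proof}
Take two independent outcomes $p^1,p^2$ of the plan, and put $\delta_t=|u^1_t-u^2_t|$. By \eqref{eq:plan}, $\delta_t$ is $10d$-Lipschitz in $t$. Let $\mathcal N$ be the number of tuples $(\eta_1,P_1,\eta_2,P_2)$ with $P_i$ admissible for $\eta_i$ and $p^i$, and $\eta_1\sd P_1=\eta_2\sd P_2$. Write $M$ for this common configuration. We must bound $\bbE\mathcal N$. For each $(\eta_i,P_i)$, fix bridges and trails witnessing admissibility. By the segments of $P_i$ we mean the segments of these trails.

\paragraph{Step 1: kept and dropped segments.}
A time $t\ge t_0$ is \emph{tied} if $R^2_t$ meets $R^1_{t'}$ for some $t'$. In this case $|t-t'|\le6K$ and $\delta_t\le C$, by \eqref{eq:plan}. A direct segment of $P_2$ at a tied time is also called tied. A detour of either path, at time $t$ and of span $r$, is \emph{exposed} if $\delta_t\le100dAr$. Tied segments and exposed detours are \emph{dropped}, and all other segments are \emph{kept}. The \emph{body} of a tied segment is its piece without the first $6j$ and the last $6j$ edges.

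We need three geometric facts.

(a) \emph{Kept segments of $P_1$ and of $P_2$ have disjoint territories.} For two direct segments this is the definition of a tie. Otherwise one of them is a detour, at time $t$, whose span $r$ is at least that of the other. If the territories meet, the starting sites are within distance $2Ar$ and the starting times within $6Ar$. Then $\delta_t\le2Ar+30dAr$, so the detour is exposed.

(b) \emph{Bodies avoid the territories of the kept segments of $P_2$.} If a tied segment met the territory of a detour at time $t'$ of span $r$, their times would be within $6Ar$. Then $\delta_{t'}\le C+60dAr$, and the detour would be exposed. It remains to show that a body at time $t$ avoids $R^2_{t'}$ for $t'\ne t$. If $|t-t'|\ge L$, this follows from \eqref{eq:plan}. If $|t-t'|<L$, then $I_{t'}$ is disjoint from $I_t$, and $z_{t'}$ agrees on $I_t$ with either $z_t$ or $z_{t+1}$. So each vertex of $R^2_{t'}$ differs on $I_t$ from one of these two points in at most $2j$ coordinates. On the other hand, a vertex of the body is preceded and followed by at least $5j$ edges approaching $p_{t+1}$, of which fewer than $2j$ have direction outside $I_t$. So it differs on $I_t$ from both points in more than $2j$ coordinates.

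(c) \emph{Let an exposed detour have time $t$ and span $r$. The segments which meet its territory and are not exposed detours have at most $CA^2r$ edges in total.} Indeed, such a segment of span $r'$ starts at a time $t'$ with $|t-t'|\le3A(r+r')$. If it is a detour, then
\[100dAr'<\delta_{t'}\le100dAr+30dA(r+r'),\]
so $r'<2r$. Thus all these segments lie in a time interval of length $CAr$.

\paragraph{Step 2: encoding.}
A \emph{run} is a maximal non-trivial subpath of $Q_1$ or $Q_2$ made of pieces of kept segments. Remove the last edge of every run of $P_i$, and let $E_i$ be the set of remaining edges of these runs. The shortened runs are alternating for $M$, and they begin and end with dimers of $M$. They are vertex-disjoint by (a). Hence
\[\xi=M\sd E_1\sd E_2\]
is a matching, whose uncovered vertices are the endpoints of the shortened runs. The \emph{record} of the tuple consists of:
\begin{enumerate}[label=(\arabic*)]
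\item the bridges, and the initial time, initial checkpoint and final time of each trail;
\item for each tied segment, its time, its final checkpoint, and its piece with the body deleted;
\item for each exposed detour, its time, its span and its piece;
\item the first vertex and the last edge of each run.
\end{enumerate}

We claim that the record and $\xi$ determine $M$. Observe that $\eta_i=\xi\sd(P_i\setminus E_i)\sd E_{3-i}$. By (a), the set $E_{3-i}$ avoids the territories of the kept segments of $P_i$. The set $P_i\setminus E_i$ is recorded except for the bodies, which avoid these territories by (b). So the edge set obtained from $\xi$ by toggling the recorded edges of $P_i$ agrees with $\eta_i$ on all these territories.

We can now go through each trail in chronological order. At a dropped segment we read the next time and checkpoint from the record. Otherwise we compute the segment by applying its definition to this edge set. Knowing the kept segments, we recover each run from its first vertex by repeatedly taking the last step that the kept segments of its trail make from the current vertex. This gives $E_1$ and $E_2$, and hence $M$.

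Given $M$, each body has at most $(2J)^{J/2+j}$ possibilities. It has at most $J/2+j$ steps. The first edge of each step is a dimer of $M$, and the second corrects one of at most $2J$ coordinates. Once the bodies are known, so is the whole tuple.

\paragraph{Step 3: counting.}
Each run lies between two bridges or pieces of dropped segments, so item (4) costs a factor at most $Ck$ for each of those. Item (1) has at most $n^C$ possibilities. We have $|R_t|\le2^Jk^{Cj}$. So item (2), the body, and the choice of whether a tied time carries a tied segment together cost at most
\[1+2^{3J}k^{Cj}(2J)^{J/2+j}\le k^{0.31J}\]
per tied time.

To treat item (3), associate the interval $[t-3Ar,t+3Ar]$ with an exposed detour of time $t$ and span $r$. Going through the exposed detours of both paths in order of decreasing span, \emph{select} those whose interval is disjoint from the intervals selected before. Let $S$ be the total span of the selected detours. Their territories are disjoint by \eqref{eq:plan}. Every exposed detour starts within time $6Ar$ of a selected one whose span $r$ is at least its own. So the exposed detours have total span at most $CAS$, and at most $CA^2S$ edges. Given the times and spans of the selected detours, and the paths they belong to, item (3) has at most $\exp(k^{13}S)$ possibilities.

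Now fix the record and count the matchings $\xi$. By \eqref{eq:witness} and Lemma~\ref{lem:obstacle}, for each selected detour of $P_i$ the matching $\eta_i$ fulfils a certificate of $\cF_{u^i_t,\lceil r/2\rceil}$, which is located in the territory of the detour. The union of these certificates has at most $C2^kS$ requirements. The possible unions have total weight at most $e^{-k^{30}S/2}$.

The matching $\xi$ differs from $\eta_i$ only along $P_1\cup P_2$. By (c), it therefore violates at most $q=k^{13}S+6\ell_0$ of the requirements. The violated ones can be chosen in at most
\[2^{kq}(1+2^{-k})^{C2^kS}\le2^{kq}e^{CS}\]
ways, and deleting them multiplies the weight by at most $k^q$. The record determines the uncovered vertices of $\xi$, so Lemma~\ref{lem:chess} bounds the number of possible $\xi$ by
\[Ze^{kq+CS-k^{30}S/2}\le nZe^{-k^{30}S/3}.\]
Finally we sum over the selected detours. At most one starts at each time $t$, and its span is at least $\max\{1,\delta_t/(100dA)\}$. We conclude that
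\begin{equation}\label{eq:N}
\mathcal N\le n^CZ\prod_{t\text{ tied}}k^{0.31J}\prod_{t\le T}\big(1+e^{-k-\delta_t}\big).
\end{equation}

\paragraph{Step 4: averaging over the plans.}
Condition on $p^1$ and on the sites $u^2_t$. If $t$ is tied, then $\delta_t\le C$, and $z^2_t$ is within distance $3J$ of some $z^1_{t'}$ with $|t-t'|\le6K$. Let $\chi_t$ be the indicator of these two conditions. Given $z^2_0,\dots,z^2_{t-L}$, the point $z^2_t$ is uniform on a set of size
\[\binom{\lfloor k/L\rfloor}J^{L}\ge k^{0.39JL}.\]
So $\chi_t=1$ with conditional probability at most $k^{4J-0.39JL}$. Apply H\"older's inequality over the residues of $t$ modulo $L$, and condition successively within each residue class. This gives
\[\bbE\Big[\prod_{t\text{ tied}}k^{0.31J}\Bigm|p^1,u^2\Big]\le\prod_{t:\,\delta_t\le C}\big(1+k^{4J-0.08JL}\big)^{1/L}\le\prod_{t:\,\delta_t\le C}(1+k^{-J}).\]
For $k$ large, \eqref{eq:N} now yields $\bbE\mathcal N\le n^CZ\,\bbE\exp(\frac\varepsilon2\sum_{t\le T}e^{-\delta_t})$. The last expectation is bounded, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:route}(iii) applied to the two routes from which the plan is made.
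\end{proof}

\subsection{From congestion to mixing}
For a function $g$ from $\Omega$ to a Hilbert space, let
\[\cE(g)=\frac1Z\sum_{\{M,M'\}}\|g(M)-g(M')\|^2,\]
where the sum runs over the edges of $\cD_\ell(G)$.

\begin{proposition}[Weak Poincar\'e inequality]\label{prop:poincare}
If $\|g(M)\|\le1$ for all $M\in\Omega$, then
\[\frac1{Z^2}\sum_{D,D'\in\Omega}\|g(D)-g(D')\|^2\le n^C\cE(g)+8n^{-5}.\]
\end{proposition}
\begin{proof}
Let $\cL(M)$ be the expected total number of occurrences of $M$ in the sequences \eqref{eq:sequence}, over all pairs $D\ne D'$ for which they are defined. Each occurrence has the form $\eta\sd P$, where $\eta$ is on the canonical path and $P$ is admissible for one of at most $n^C$ plans. Each $\eta$ is on at most $(2d+k)^2Z$ canonical paths. So $\cL$ is at most $n^CZ$ times the sum of the corresponding functions $\rho$, and Proposition~\ref{prop:moment} gives
\[\sum_M\cL(M)^2\le n^{C_1}Z^3\]
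for some $C_1=C_1(d)$. Call $M$ \emph{heavy} if $\cL(M)>n^{C_1+5}Z$. The sum of $\cL$ over heavy configurations is at most $n^{-5}Z^2$. Thus, in expectation, the sequence is undefined or contains a heavy term for at most $2n^{-5}Z^2$ pairs. Each such pair contributes at most $4$ to the sum in the statement.

For the other pairs, use $\|g(D)-g(D')\|^2\le N\sum_i\|g(M_i)-g(M_{i+1})\|^2$. Their expected total contribution is at most
\[n^CZ\sum_{M,M'\text{ close}}\|g(M)-g(M')\|^2.\]
Join each close pair by switching the cycles of $M\sd M'$ one at a time. A given edge of $\cD_\ell(G)$ is used by at most $n^C$ close pairs, since $M$ and $M'$ differ from its endpoints only within three paths of length at most $\ell_0$. So the last sum is at most $n^CZ\cE(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixing}]
Let $g_t(M)=\sqrt{P_t(M,\cdot)}$, a unit vector in $\ell^2(\Omega)$. For $t>0$ and $f=P_t(D,\cdot)$, the Shannon entropy of $f$ has time derivative
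\[\sum_{\{M,M'\}}\big(f(M)-f(M')\big)\log\frac{f(M)}{f(M')}\ge4\sum_{\{M,M'\}}\Big(\sqrt{f(M)}-\sqrt{f(M')}\Big)^2,\]
where the sums run over the edges in the component of $D$. Since $P_t$ is symmetric, the average over $D$ of the right-hand side is $4\cE(g_t)$. The entropy stays between $0$ and $\log Z\le n^{d+1}$, so
\[\int_0^\infty\cE(g_t)\,\mathrm dt\le n^{d+1}.\]
With $C$ as in Proposition~\ref{prop:poincare}, there is therefore a time $t\le n^{C+d+6}$ at which $n^C\cE(g_t)\le n^{-5}$.

We have $\|P_t(D,\cdot)-P_t(D',\cdot)\|_{\rm TV}\le\|g_t(D)-g_t(D')\|$, and $\mu$ is the average of $P_t(D',\cdot)$ over $D'$. Proposition~\ref{prop:poincare} then gives
\[\frac1Z\sum_D\|P_t(D,\cdot)-\mu\|_{\rm TV}\le\Big(\frac1{Z^2}\sum_{D,D'}\|g_t(D)-g_t(D')\|^2\Big)^{1/2}\le3n^{-5/2}\le n^{-2}.\]
The left-hand side is non-increasing in $t$, which completes the proof.
\end{proof}

\begin{remark}
The assumption $d\ge3$ is needed for Lemma~\ref{lem:route}(iii). The short sides provide both the chessboard estimate and the room in which two paths avoid each other. The logarithm in the cycle length reflects the size of the largest obstacle that we allow. To obtain bounded cycles by this method, one would have to dismantle obstacles by bounded moves at polynomial cost, which we have not done.
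\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AMMSS} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and N.~Srivastava, \emph{Group synchronization on grids}, Math. Stat. Learn. \textbf{1} (2018).
\bibitem{AT} A.~Aggarwal and F.~Toninelli, \emph{Mixing times for Glauber dynamics of lozenge tilings of the hexagon}, arXiv:2605.26664.
\bibitem{AP} P.~Antal and A.~Pisztora, \emph{On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. \textbf{24} (1996).
\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. \textbf{43} (2015).
\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, \emph{Unpredictable paths and percolation}, Ann. Probab. \textbf{26} (1998).
\bibitem{Bos} V.~Bo\v skovi\'c, \emph{Flip dynamics on perfect matchings beyond bipartite and planar graphs}, arXiv:2607.16101.
\bibitem{Bre} L.~M.~Bregman, \emph{Some properties of nonnegative matrices and their permanents}, Soviet Math. Dokl. \textbf{14} (1973).
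\bibitem{CSW} N.~Chandgotia, S.~Sheffield and C.~Wolfram, \emph{Large deviations for the 3D dimer model}, arXiv:2304.08468.
\bibitem{DJM} M.~Dyer, M.~Jerrum and H.~M\"uller, \emph{On the switch Markov chain for perfect matchings}, J. ACM \textbf{64} (2017).
\bibitem{Ego} G.~P.~Egorychev, \emph{The solution of van der Waerden's problem for permanents}, Adv. Math. \textbf{42} (1981).
\bibitem{Fal} D.~I.~Falikman, \emph{Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix}, Math. Notes \textbf{29} (1981).
\bibitem{FKMS} J.~Freire, C.~J.~Klivans, P.~H.~Milet and N.~C.~Saldanha, \emph{On the connectivity of spaces of three-dimensional domino tilings}, Trans. Amer. Math. Soc. \textbf{375} (2022).
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. \textbf{62} (1978).
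\bibitem{GS} C.~Garban and T.~Spencer, \emph{Continuous symmetry breaking along the Nishimori line}, J. Math. Phys. \textbf{63} (2022).
\bibitem{HM} O.~H\"aggstr\"om and E.~Mossel, \emph{Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions}, Ann. Probab. \textbf{26} (1998).
\bibitem{Har} L.~H.~Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory \textbf{1} (1966).
\bibitem{HLT} I.~Hartarsky, L.~Lichev and F.~Toninelli, \emph{Local dimer dynamics in higher dimensions}, arXiv:2304.10930.
\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Lattice models for liquid crystals}, J. Stat. Phys. \textbf{20} (1979).
\bibitem{JS} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. \textbf{18} (1989).
\bibitem{JSV} M.~Jerrum, A.~Sinclair and E.~Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries}, J. ACM \textbf{51} (2004).
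\bibitem{KL} R.~J.~Kang and C.~Legrand-Duchesne, \emph{Dirac's theorem and the switch geometry of perfect matchings}, arXiv:2604.17911.
\bibitem{KRS} C.~Kenyon, D.~Randall and A.~Sinclair, \emph{Approximating the number of monomer-dimer coverings of a lattice}, J. Stat. Phys. \textbf{83} (1996).
\bibitem{KS} C.~J.~Klivans and N.~C.~Saldanha, \emph{Domino tilings beyond 2D}, arXiv:2507.22625.
\bibitem{LRS} M.~Luby, D.~Randall and A.~Sinclair, \emph{Markov chain algorithms for planar lattice structures}, SIAM J. Comput. \textbf{31} (2001).
\bibitem{Thu} W.~P.~Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly \textbf{97} (1990).
\bibitem{Tim} \'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. \textbf{141} (2013).
\bibitem{Wil} D.~B.~Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. \textbf{14} (2004).
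\end{thebibliography}

\end{document}
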